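# Optical Features of Rotating Black Holes with Strongly Nonlinear Electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Einstein equations coupled to a family of nonlinear electrodynamics through second order in the spin $a$, without expanding in the nonlinearity parameter $\beta$. The family is labelled by an exponent $p>0$, and $p=2$ is Kruglov's rational model. We prove estimates for the solution that are uniform in $\beta$, and we derive the shadows of both photon polarizations from their optical metrics. As $\beta\to\infty$ at fixed charge $Q$ and horizon radius, the ordinary shadow tends to that of Kerr. For the extraordinary shadow, the $a^2$ coefficient of the distortion tends to zero if $p\le1$ and diverges if $p>1$. In the rational model this term is asymptotic to $a^2(\beta Q^2)^{1/4}\sin^2\theta_0/(4M^3)$, where $M$ is the mass and $\theta_0$ the inclination. Strong nonlinearity therefore amplifies the flattening caused by spin in this model, which reverses the conclusion drawn from its Newman–Janis metric.

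## I. Introduction

A black hole (BH) captures part of the light that passes near it and so casts a shadow. The edge of the shadow is formed by rays that approach unstable photon orbits. Rotation displaces this edge at first order in the spin and flattens it at second order [1]. Hioki and Maeda [2] introduced the distortion $\delta$ as a measure of the flattening.

Nonlinear electrodynamics was proposed as a way of bounding the field of a point charge [3]. We consider the Lagrangians $\mathcal L(\mathcal F)$, $\mathcal F=F_{\mu\nu}F^{\mu\nu}/4$, defined by

$$\varepsilon\equiv-\frac{d\mathcal L}{d\mathcal F}=(1+2\beta\mathcal F)^{-p},\qquad \mathcal L(0)=0,\qquad \beta>0,\quad p>0. \tag{1}$$

Such power laws were studied by Kruglov [4]. The value $p=1/2$ gives Born's one-invariant model [3], and $p=1$ gives the logarithmic model [5]. The value $p=2$ gives the rational model $\mathcal L=-\mathcal F/(1+2\beta\mathcal F)$ [6].

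Zubair, Raza and Abbas [7] applied the Newman–Janis algorithm to a truncated static metric of the rational model. From the null geodesics of the resulting metric they concluded that the distortion decreases with $\beta$. As they point out, this metric does not solve the original field equations. It has the Kerr–Newman form, with $\beta$ entering only through the asymptotic mass. In addition, only one of the two photon polarizations follows the spacetime metric [8].

Kubizňák, Tahamtan and Svítek [9] derived the field equations at first order in spin and showed that the Newman–Janis algorithm fails already at that order. Ma, Pang and Lü [10] corrected the Kerr–Newman solution to first order in four-derivative couplings. Cheng and Wang [11] constructed rotating Born–Infeld BHs numerically. Barrientos, Cisterna and Herdeiro [12] solved Einstein–ModMax theory at order $a$ for any coupling, and at order $a^2$ to first order in the coupling.

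Shadows based on optical metrics have been computed for static BHs [13–15]. Yuan et al. [16] traced rays numerically on a Newman–Janis background with first-order QED corrections. Guzmán, Fathi and Villanueva [17] treated the García-Díaz BH, which is supported by a different, special electrodynamics. To our knowledge, the distortion has not been obtained from the field equations of (1) in the strongly nonlinear regime. This needs the order $a^2$ at finite $\beta$.

In this paper we carry out that calculation, including the gravitational backreaction. For a remote observer each polarization has

$$\delta=\delta_2\,\frac{a^2}{M^2}\sin^2\theta_0+O(a^3). \tag{2}$$

Put $r_*=(\beta Q^2)^{1/4}$ and let $\beta\to\infty$ at fixed $Q\ne0$ and fixed horizon radius. We prove that

$$\delta_2^{\rm ord}\to\frac19,\qquad \delta_2^{\rm ext}\to0\quad(p\le1),\qquad \delta_2^{\rm ext}\sim c_p\Big(\frac{r_*}{M}\Big)^{2/p}\quad(p>1), \tag{3}$$

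with an explicit $c_p>0$ and $c_2=1/4$. These statements concern the second Taylor coefficient in the spin. We do not claim that the spin series converges or that the remainder in (2) is uniform in $\beta$.

Section II treats the static BH and its photon spheres. Section III constructs the rotating solution. Section IV derives the shadows and their distortion, and Section V summarizes the results. We use $G=c=1$ and Gaussian units.

## II. 4D Nonlinear Electrodynamics Black Hole

The action is $\frac1{16\pi}\int\sqrt{-g}\,(R+4\mathcal L)\,d^4x$. For $p=2$ it is the action of [7] after constant rescalings of $A_\mu$ and $\beta$. The field equations are

$$\nabla_\mu(\varepsilon F^{\mu\nu})=0,\qquad G_{\mu\nu}=2\big(\varepsilon F_{\mu\alpha}F_\nu{}^\alpha+\mathcal Lg_{\mu\nu}\big). \tag{4}$$

We take $Q>0$ and choose the unit of length so that the horizon is at $r=2$. The static solution has the metric $-f\,dt^2+dr^2/f+r^2d\Omega^2$ and the electric field $E=-\Phi'$, where

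$$\varepsilon E=\frac Q{r^2},\qquad f=1-\frac{2m}r,\qquad m'=QE-r^2\mathcal L,\qquad m(2)=1. \tag{5}$$

It follows that $(r^2f')'=4r^2\mathcal L$. Define

$$u=\frac{\beta E^2}{1-\beta E^2},\qquad n^2=1+2pu,\qquad c=1-n^{-2}. \tag{6}$$

The first equation of (5) gives

$$u^{1/2}(1+u)^{p-1/2}=\frac{r_*^2}{r^2},\qquad ru'=-\frac{4u(1+u)}{n^2},\qquad rE'=-\frac{2E}{n^2}. \tag{7}$$

Thus $u$ and $n$ decrease outwards. Since $\varepsilon\ge1$ increases with $E$, and $\beta E^2<1$, we have

$$0\le2r^2\mathcal L\le QE\le\frac{Q^2}{\max(r,r_*)^2}\le\zeta r^{-3/2},\qquad \zeta\equiv\frac{Q^2}{\max(2,r_*)^{1/2}}. \tag{8}$$

**Throughout we assume $\zeta\le\zeta_0$, where $\zeta_0>0$ is a small constant depending only on $p$.** This covers every $\beta$ when $Q$ is small. It also covers every $Q$ when $\beta$ is large, because $\zeta\to0$ as $\beta\to\infty$.

We write $F\in\mathcal O_\alpha$ if $F$ is smooth on $[2,\infty)$ and $|(r\partial_r)^jF|\le C_jr^{-\alpha}$ for all $j$. Constants denoted by $C$ or $C_j$ are independent of $Q$ and $\beta$.

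By (7), $r(n^{-2})'$ is a polynomial in $n^{-2}$, so $n^{-2}\in\mathcal O_0$. Also $r(r^2\mathcal L)'=2r^2\mathcal L-2QE/n^2$. Hence

$$QE,\ r^2\mathcal L\in\zeta\,\mathcal O_{3/2},\qquad f-\Big(1-\frac2r\Big)\in\zeta\,\mathcal O_1,\qquad M=m(\infty)=1+O(\zeta). \tag{9}$$

In particular $f'>0$. If $F\in\mathcal O_\alpha$ and $F(2)=0$, then $F/f\in\mathcal O_\alpha$.

In a theory $\mathcal L(\mathcal F)$, the wave covector of a photon satisfies one of two equations [8]. The ordinary polarization has $k^\mu k_\mu=0$. The extraordinary one has

$$k^\mu k_\mu-\frac{2p\beta}{1+2\beta\mathcal F}\,F^{\mu\alpha}F^\nu{}_\alpha k_\mu k_\nu=0. \tag{10}$$

Set $k_t=-1$, $k_\varphi=L$ and $\ell^2=k_\theta^2+L^2/\sin^2\theta$. On the static solution, (10) becomes

$$n^2r^2fk_r^2+\ell^2=b(r)^2,\qquad b=\frac{nr}{\sqrt f}. \tag{11}$$

Ordinary rays are obtained by putting $n=1$ and $c=0$ in the ray equations, while keeping the same spacetime.

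The photon spheres are the critical points of $b$. From (7),

$$\frac{2rb'}b=\mathcal A-\frac{rf'}f,\qquad \mathcal A=\frac{2[1+4p(p-1)u^2]}{n^4}\le2,\qquad r\mathcal A'=\frac{32pu(1+u)[1-2(p-1)u]}{n^8}. \tag{12}$$

By (9), $rf'=(2/r)(1+O(\zeta))$ and $r(rf')'=-rf'(1+O(\zeta))$. At a critical point we therefore have $\mathcal A=rf'/f>0$ and

$$\frac{2r^2b''}b=r\mathcal A'+\mathcal A\,[1+\mathcal A+O(\zeta)]. \tag{13}$$

For $p\le1$ this is positive because $\mathcal A'\ge0$. For $p>1$ we compute

$$n^8(r\mathcal A'+\mathcal A+\mathcal A^2)=6+40pu+8p(7-2p)u^2+32p(p-1)(p-2)u^3+32p^2(p-1)(3p-2)u^4. \tag{14}$$

This polynomial is positive for $u\ge0$:

- For $1<p<2$, the last three terms have a nonnegative sum, since $(p-1)(2-p)^2<p(7-2p)(3p-2)$.
- For $2\le p\le7/2$, all coefficients are nonnegative.
- For $p>7/2$, the middle three terms have a nonnegative sum, since $(2p-7)^2<80(p-1)(p-2)$.

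Its ratio to $n^8$ thus has a positive lower bound, and (13) is positive for small $\zeta_0$.

Every critical point of $b$ is therefore a nondegenerate minimum. Since $b$ diverges at both ends, there is exactly one photon sphere, at a radius $r_c\ge3-O(\zeta)$. The same holds for ordinary rays, for which $\mathcal A=2$. We write $b_c=b(r_c)$ and $n_c=n(r_c)$.

## III. Rotating Metric for 4D Nonlinear Electrodynamics Black Hole

We expand in the angular momentum $J=aM$ at fixed charge and horizon radius, using Hartle's form of the metric [18]:

$$\begin{aligned}
ds^2={}&-fe^{2J^2(h_0+hP_2)}dt^2+e^{2J^2(\mu_0+\mu P_2)}\frac{dr^2}f+r^2e^{2J^2KP_2}\big[d\theta^2+\sin^2\theta\,(d\varphi-J\omega\,dt)^2\big],\\
A={}&-\big[\Phi+J^2(U_0+UP_2)\big]dt+J\psi\sin^2\theta\,(d\varphi-J\omega\,dt).
\end{aligned} \tag{15}$$

Here $P_2=(3\cos^2\theta-1)/2$. The unknown functions depend on $r$, are smooth at $r=2$, and vanish at infinity. Regularity of the horizon also requires $h(2)=\mu(2)$ and $U(2)=0$, which make the surface gravity and the corotating potential constant.

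### A. A Comparison Principle

We shall meet three equations of the form

$$\mathcal PF\equiv-\frac{(f^j\alpha_2F')'}{f^{j-1}\alpha_1}+\alpha_0F=S,\qquad j\in\{1,3\},\qquad\alpha_0,\alpha_1,\alpha_2>0 .$$

A regular function with $\mathcal PF\le0$ cannot attain a positive maximum. This is immediate at an interior point. A positive maximum at $r=2$ would have $F'\le0$, and then $\mathcal PF=-jf'\alpha_2F'/\alpha_1+\alpha_0F>0$.

Suppose that a barrier $\bar F>0$ tends to zero at infinity and satisfies $\mathcal P\bar F\ge|S|$. Then there is exactly one regular decaying solution, and it obeys $|F|\le\bar F$. To see this, note that the regular solutions are parametrized by $F(2)$ through the Volterra equation

$$f^j\alpha_2F'=\int_2^rf^{j-1}\alpha_1(\alpha_0F-S)\,dr. \tag{16}$$

By the maximum principle there is a unique choice with $F(R)=0$, and it satisfies $|F|\le\bar F$ on $[2,R]$. A subsequence converges as $R\to\infty$. Uniqueness of the decaying solution follows from the same principle.

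Equation (16) also shows that $F$ and $fF'$ have one more derivative than $S$ near the horizon. At large $r$, our equations have uniformly bounded coefficients after rescaling $[R,2R]$ to $[1,2]$ and normalizing the leading coefficient. Weighted bounds on $F$ and $S$ therefore give weighted bounds on the derivatives of $F$.

### B. First Order in Spin

Introduce

$$y=\frac{\psi}{r^2E},\qquad w=-\frac{\psi'}{r^2E},\qquad v=r\sqrt f\,w. \tag{17}$$

Zero angular momentum observers measure the magnetic field $B_{\hat r}=2JEy\cos\theta$, $B_{\hat\theta}=JEv\sin\theta$.

The $t\varphi$ Einstein equation is $(r^4\omega')'=4Q\psi'$, and its integration constant is fixed by the definition of $J$. In the $\varphi$ Maxwell equation we use $F^{r\varphi}=-JE(\omega+fw)$ and $F^{\theta\varphi}=2J\psi\cot\theta/r^4$. We obtain

$$r^4\omega'=-6+4Q\psi,\qquad(\omega+fw)'=-\frac{2y}{r^2}. \tag{18}$$

This is the first-order system of [9] in our variables. Eliminating $\omega$ gives

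$$\mathcal P_1\psi\equiv-\Big(\frac{f\psi'}{r^2E}\Big)'+\Big(4Q+\frac2E\Big)\frac\psi{r^4}=\frac6{r^4}. \tag{19}$$

Let $Z=2f-rf'=2-6m/r+2m'$, so that $Z\ge-1$. Then

$$r^3\mathcal P_1(rE)=(1-2n^{-2})Z+2+2fr(n^{-2})'+4QE\ \ge\ 2-|Z|+4QE\ \ge\ \min\Big(1,\frac{6m}r\Big)\ \ge\ \frac2r .$$

Hence $3rE$ is a barrier, and (19) has a unique regular decaying solution, with $0\le y\le3/r$.

Equations (17) and (18) give

$$y'=-w-\frac{2cy}r,\qquad(fw)'=\frac6{r^4}-\frac{(2+4QE)y}{r^2}. \tag{20}$$

The function $fw$ vanishes at the horizon and has a limit at infinity. This limit is zero, because $r^2E\to Q$ and $\psi$ is bounded. Integrating the second equation of (20), and then differentiating both equations repeatedly, we find

$$y\in\mathcal O_1,\qquad w,\ v^2\in\mathcal O_2,\qquad\omega-\frac2{r^3}\in\zeta\,\mathcal O_{7/2}. \tag{21}$$

### C. Second Order in Spin

Put $\Sigma=h+\mu$. The coefficient of $J^2P_2$ in $B^2/E^2$ is $\mathcal B=\frac23(4y^2-v^2)$. Let $D$ be the coefficient of $J^2P_2$ in $\ln(\varepsilon E_{\hat r})$. Then $q=D+2K$ is the relative quadrupole perturbation of the electric flux per solid angle. As conditions at infinity we require that $q\to0$, and that $h,\mu,K$ and their $r\partial_r$ derivatives be $O(r^{-2})$.

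From (15), $E_{\hat\theta}=-J^2U\,\partial_\theta P_2/(r\sqrt f)$. The coefficient $E_2$ of $J^2P_2$ in $E_{\hat r}$ can be computed from (15) or from the constitutive law (1):

$$E_2=-U'+\tfrac23\omega'\psi-\Sigma E=E\Big(\frac D{n^2}+\frac c2\mathcal B\Big). \tag{22}$$

Gauss's law gives $U=-fr^2Eq'/6$, so $U(2)=0$ holds automatically. Substitution in (22) yields

$$\mathcal P_2q\equiv-\frac{(fr^2Eq')'}E+\frac{6q}{n^2}=\frac{12K}{n^2}-6S_q,\qquad S_q=\Sigma+\frac c2\mathcal B-\frac23r^2\omega'y. \tag{23}$$

For the Einstein equations, note that frame dragging adds $(-1,1,0,-1)\,J^2r^2\omega'^2\sin^2\theta/2$ to the diagonal orthonormal Ricci components of the metric with $\omega=0$. To this order, (4) gives

$$R_{\hat\theta\hat\theta}-R_{\hat\varphi\hat\varphi}=-2\varepsilon B_{\hat\theta}^2,\qquad R_{\hat r\hat\theta}=-2\varepsilon(E_{\hat r}E_{\hat\theta}+B_{\hat r}B_{\hat\theta}),\qquad R_{\hat t\hat t}=2\mathcal L+2\varepsilon B^2 .$$

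The quadrupole parts of these three equations are

$$\Sigma=\tfrac16r^4\omega'^2+\tfrac23QEv^2, \tag{24}$$

$$h'+K'+\frac{f'}{2f}(h-\mu)-\frac\Sigma r=\frac{QE}3(q'-4yw), \tag{25}$$

$$(r^2fh')'+\frac{r^2f'}2(2K'+h'-\mu')-6h-4r^2\mathcal L\mu=-\frac{r^4\omega'^2}3+QE\Big[\frac{2D}{n^2}+(1+c)\mathcal B\Big]. \tag{26}$$

We impose $h(2)=\mu(2)$ by writing $h=\Sigma/2+fH$ and $\mu=\Sigma/2-fH$. Equation (25) becomes

$$K'=-fH'-2f'H-\frac{\Sigma'}2+\frac\Sigma r+\frac{QE}3(q'-4yw). \tag{27}$$

Insert (27) into (26). The unknowns $q$ and $D$ then occur only in the combination

$$\tfrac13r^2f'q'-\frac{2D}{n^2}=2S_q-\frac{f(r^2Eq')'}{3E},$$

where the equality is (23). Next use (24), $rf'=1-f-2QE+2r^2\mathcal L$ and $\omega'=-(fw)'-2y/r^2$. Every remaining term contains a factor $f$, and dividing by it gives

$$\mathcal P_3H\equiv-\frac{(r^2f^3H')'}{f^2}+(6-8r^2\mathcal L)H=-\frac{QE}3\big(r^2q''+2crq'\big)+S_H, \tag{28}$$

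$$S_H=\tfrac12(r^2\Sigma')'-\Sigma+\tfrac23QEr^2(2yw'-w^2).$$

By (21), the known functions $\Sigma$, $S_q$ and $S_H$ belong to $\mathcal O_2$. For small $\zeta_0$ we have the barriers

$$\mathcal P_2r^{-1/2}=\Big[\frac{rf'}2+\frac f4+\frac{6-f}{n^2}\Big]r^{-1/2}\ge\frac{r^{-1/2}}5,\qquad \mathcal P_3r^{-2}=\frac{6rf'-2f+6-8r^2\mathcal L}{r^2}\ge\frac3{r^2}. \tag{29}$$

The first inequality does not rely on the term containing $n^{-2}$. This is why the estimates survive in the strong field limit, where $n\to\infty$.

Let $\|K\|=\sup(r^2|K|+r^3|K'|)$. Given $K$ with finite norm, solve (23). The comparison principle gives

$$|q|+r|q'|+r^2|q''|\le C(1+\|K\|)\,r^{-1/2}.$$

By (8), the right side of (28) is then at most $C(1+\zeta\|K\|)r^{-2}$ in absolute value. Hence $|H|+r|H'|$ obeys a bound of the same form. Integrating (27) from infinity produces a function $\tilde K$ with $\|\tilde K\|\le C(1+\zeta\|K\|)$.

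The map $K\mapsto\tilde K$ is affine, and the same estimates without the known sources bound its linear part by $C\zeta$. It is therefore a contraction for small $\zeta_0$. Each pass through (23), (28) and (27) gains one derivative, so the unique fixed point satisfies

$$h,\ \mu,\ K\in\mathcal O_2,\qquad q,\ D\in\mathcal O_{1/2}. \tag{30}$$

We must still check the other Einstein equations. Let $\mathcal E^\mu{}_\nu$ be the quadrupole residual of these equations at order $J^2$. By (24) and (25), it has the form $\mathrm{diag}(e_1,e_2,e_3,e_3)P_2$. The Bianchi identity and the Maxwell equations make it divergence free on the static background. The $\theta$ component of this condition gives $e_3=0$. Equation (26) then gives $e_1=e_2$, and the $r$ component gives $(r^2e_2)'=0$. Since $e_2=O(r^{-4})$ by (30), the residual vanishes.

In the monopole sector, fixing $Q$ removes the flux perturbation. The $tt$ and $rr$ equations become

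$$(rf\mu_0)'=\frac{r^4\omega'^2}{12}+\frac{QE}3(2y^2+v^2),\qquad(h_0+\mu_0)'=\tfrac23QErw^2. \tag{31}$$

We integrate the first from the horizon and the second from infinity. The constitutive law gives $U_0$ by one more quadrature, and the angular equation follows from the Bianchi identity.

We have shown that **for $\zeta\le\zeta_0$, the field equations (4) have a unique regular solution of the form (15) through order $J^2$ with the stated falloff. It satisfies (21) and (30) uniformly in $Q$ and $\beta$.**

As $\zeta\to0$, these bounds give locally convergent subsequences. Any limit solves (24), (27) and (28) with $QE=0$ and $f=1-2/r$. By uniqueness,

$$\omega\to\frac2{r^3},\qquad\Sigma\to\frac6{r^4},\qquad H\to\frac1{r^3},\qquad K\to-\frac1{r^3}-\frac2{r^4}, \tag{32}$$

which is the Kerr solution in Hartle's coordinates.

## IV. Null Geodesics and Shadows

In the frame of the zero angular momentum observers, a photon of frequency $k_0$ and wave vector $\mathbf k$ has

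$$F^{\mu\alpha}F^\nu{}_\alpha k_\mu k_\nu=|k_0\mathbf E+\mathbf k\times\mathbf B|^2-(\mathbf k\cdot\mathbf E)^2 .$$

Let $\nu=2p\beta E_{\hat r}^2/(1+2\beta\mathcal F)$, $s_i=B_{\hat i}/E$ and $k_\perp^2=k_{\hat\theta}^2+k_{\hat\varphi}^2$. Through order $J^2$, equation (10) reads

$$k_0^2-k_{\hat r}^2-k_\perp^2+\nu\Big[(k_0-s_\theta k_{\hat\varphi})^2-(1-s_\theta^2)k_{\hat r}^2+s_r^2k_\perp^2-2\Big(s_rs_\theta+\frac{E_{\hat\theta}}E\Big)k_{\hat r}k_{\hat\theta}\Big]=0 .$$

The static value of $\nu$ is $n^2-1$. By (22), the coefficient of $J^2P_2$ in $\ln\nu$ is

$$\lambda=\mathcal B+\frac{1+u}{n^2}(2D-\mathcal B)\in\mathcal O_{1/2}. \tag{33}$$

We divide by $1+\nu$, complete the square in $k_0$ and multiply by $-n^2r^2$. The rays are then generated by the constraint

$$2\mathcal H=n^2r^2fk_r^2+\ell^2-b^2(1-J\Omega L)^2+J^2W+O(J^3)=0,\qquad\Omega=\omega+cfw\in\mathcal O_2 . \tag{34}$$

Up to a spherically symmetric term, the perturbation is

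$$\begin{aligned}
W={}&2b^2hP_2-n^2r^2fk_r^2\big(2\mu P_2+cv^2\sin^2\theta\big)-\ell^2\big[(2K+c\lambda)P_2+4(n^2-1)y^2\cos^2\theta\big]\\
&-cv^2L^2+2n^2r^2f\,T\,k_rk_\theta\sin\theta\cos\theta,
\end{aligned} \tag{35}$$

where $T=c\,(2yw-q'/2)\in\mathcal O_{3/2}$. We do not assume that the Hamilton–Jacobi equation separates.

### A. Shadows Observed by a Remote Observer

An observer at infinity with inclination $\theta_0$ uses the celestial coordinates $X=-L/\sin\theta_0$ and $Y=k_\theta$, so that $\ell^2=X^2+Y^2$ [1]. The symmetry $(t,\varphi)\to(-t,-\varphi)$ allows us to treat rays traced backwards from the observer as ingoing rays.

For $J=0$ the critical rays have $\ell=b_c$. In terms of the parameter $\tau$ of (34), they satisfy $dr/d\tau=-fb\sqrt{b^2-b_c^2}$. Their angular motion follows a great circle at the rate $d\chi/d\tau=b_c$, so

$$\cos\theta=\cos\theta_0\cos\chi+\frac Y{b_c}\sin\theta_0\sin\chi,\qquad\chi(r)=\int_r^\infty\frac{b_c\,dr}{fb\sqrt{b^2-b_c^2}}. \tag{36}$$

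The set $\{r=r_c,\ k_r=0,\ \ell=b_c\}$ is compact and carries a periodic flow. Since $b''(r_c)>0$, it is normally hyperbolic to every order. Such a set and its local stable manifold persist under small perturbations, with any prescribed finite differentiability in the parameters [19]. For fixed $\beta$ and small $J$, this stable manifold separates captured from scattered rays. The shadow edge is its intersection with the screen, as in Grover and Wittig [20]. We locate it by the Poincaré–Melnikov method [21].

Consider $\mathcal I=b^2(1-J\Omega L)^2-n^2r^2fk_r^2$, which equals $\ell^2+J^2W+O(J^3)$ on a ray. Its value at its critical point in $(r,k_r)$ is

$$\mathcal I_c=b_c^2\Big[1-2J\Omega L+J^2L^2\Big(\Omega^2-\frac{b\,\Omega'^2}{b''}\Big)\Big]_{r_c}+O(J^3). \tag{37}$$

The perturbed trapped set lies within $O(J^2)$ of this critical point, so $\mathcal I=\mathcal I_c+O(J^4)$ on it. Along any ray,

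$$\frac{d\ell^2}{d\tau}=\tfrac12J^2\{\ell^2,W\}+O(J^3)=-J^2\ell\,\partial_\chi W+O(J^3),$$

where $\partial_\chi$ differentiates along the great circle at fixed $r$ and $k_r$. We integrate this along a critical ray, up to a time of order $\ln(1/|J|)$ at which the ray is within $O(J^3)$ of the trapped set. The result is

$$X^2+Y^2=\mathcal I_c-J^2\lim_{\chi_1\to\infty}\Big[W(\chi_1)-\int_0^{\chi_1}\partial_\chi W\,d\chi\Big]+O(J^3), \tag{38}$$

where the bracket is evaluated on (36). The limit exists because $r\to r_c$ and $k_r\to0$ exponentially. Replacing the true ray by (36) costs $J^3$ times a power of $\ln(1/|J|)$. This identifies the $J^2$ coefficient, and differentiability in $J$ gives the stated remainder.

On the ray (36), apart from a function of $r$ alone,

$$W=b_c^2V\cos^2\theta-cv^2L^2-T\,\frac{dr}{d\tau}\frac{d\cos^2\theta}{d\tau},$$

where

$$V=\frac{b^2}{b_c^2}\big(3h-3\mu+cv^2\big)+3\mu-cv^2-3K-\tfrac32c\lambda-4(n^2-1)y^2. \tag{39}$$

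By (36), $\cos^2\theta$ is a combination of $\cos^2\chi$, $\sin\chi\cos\chi$ and $\sin^2\chi$. The first contributes only a constant to (38). The other two vanish at $\chi=0$, and $V$ is bounded. After an integration by parts, each of them contributes its coefficient times $J^2b_c^2I[g]$, where $g(\chi)$ is the function in question and

$$I[g]=\int_{r_c}^\infty\Big[V'(r)\,g(\chi(r))+T(r)\,\frac{d^2g}{d\chi^2}(\chi(r))\Big]dr. \tag{40}$$

The shadow edge is therefore

$$\begin{aligned}
X^2+Y^2={}&b_c^2+2Jb_c^2\,\Omega(r_c)X\sin\theta_0-J^2\mathcal D_0X^2\sin^2\theta_0\\
&+J^2\big\{\text{const}+b_cI[\sin\chi\cos\chi]\,Y\sin2\theta_0+I[\sin^2\chi]\,Y^2\sin^2\theta_0\big\}+O(J^3),
\end{aligned} \tag{41}$$

with

$$\mathcal D_0=\Big[\frac{b^3\Omega'^2}{b''}-b^2\Omega^2-cv^2\Big]_{r_c}. \tag{42}$$

To this order the edge is an ellipse, displaced horizontally by $X_0=Jb_c^2\,\Omega(r_c)\sin\theta_0$.

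Let $R_X$ and $R_Y$ be its semiaxes. The reference circle through its top, bottom and rightmost points has radius $R_{sh}=(R_X^2+R_Y^2)/(2R_X)$. The distortion of [2], taken positive for a flattened shadow, is

$$\delta=\frac{2(R_{sh}-R_X)}{R_{sh}}=2\Big(\frac{R_Y}{R_X}-1\Big)+O(J^3).$$

Using (41), we arrive at

$$\boxed{\ \delta=\mathcal D\,J^2\sin^2\theta_0+O(J^3),\qquad\mathcal D=\mathcal D_0+I[\sin^2\chi].\ } \tag{43}$$

This proves (2), with $\delta_2=M^4\mathcal D$. No expansion in $Q$ or $\beta$ has been made.

### B. Distortion in Weak Field

We first evaluate (43) for Kerr. On the critical Schwarzschild ray [22], $z=3/r$ satisfies $z_\chi^2=\frac13-z^2+\frac23z^3$ and $z_{\chi\chi}=z^2-z$. Explicitly,

$$z=1-\frac{6xe^{-\chi}}{(1+xe^{-\chi})^2},\qquad x=2-\sqrt3 .$$

Define $\gamma_j=\int_{\chi=0}^\infty\cos2\chi\;d(z^j)$, with $\gamma_0=0$. We express $(z^j)_{\chi\chi}$ as a polynomial in $z$, and integrate $\cos2\chi\,(z^j)_{\chi\chi\chi}$ by parts twice. This gives

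$$3(j^2-4)\gamma_j=j(j-1)\gamma_{j-2}+j(2j+1)\gamma_{j+1}+2\delta_{j2},$$

where $\delta_{j2}$ is the Kronecker symbol. The cases $j=1,\dots,5$ imply

$$2\gamma_1+7\gamma_4=-1,\qquad\gamma_6=\frac{9\gamma_1-1}{11}. \tag{44}$$

For ordinary rays in the limit (32), we have $\mathcal D_0=8/27$, $T=0$ and $V=(2z+7z^4)/27$. Hence $I[\sin^2\chi]=-(9-2\gamma_1-7\gamma_4)/54=-5/27$, and we recover the Kerr value

$$\mathcal D_{\rm Kerr}=\frac19 . \tag{45}$$

Now take the test field limit $Q\to0$ at fixed $r_*$, and expand in $e=2pr_*^4/81$. The metric is Kerr, and $F_{\mu\nu}/Q$ is the Kerr–Newman field up to $O(e)$. In Boyer–Lindquist coordinates, put

$$\rho^2=r^2+a^2\cos^2\theta,\qquad\Delta=r^2-2r+a^2,\qquad\mathcal K=k_\theta^2+\Big(\frac L{\sin\theta}-a\sin\theta\Big)^2 .$$

For null $k$, the Kerr–Newman field has $F^{\mu\alpha}F^\nu{}_\alpha k_\mu k_\nu=Q^2\mathcal K/\rho^6$. Thus (10) becomes

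$$\Delta k_r^2-\frac{[r^2-a(L-a)]^2}\Delta+\mathcal K\Big(1-\frac{81e}{\rho^4}\Big)=O(e^2). \tag{46}$$

By (43) it suffices to consider an equatorial observer, for whom $\mathcal K=Y^2+(L-a)^2$. After division of (46) by $1-ez^4$, the argument of Section IV A applies with $\mathcal K$ in place of $\ell^2$ and $L-a$ in place of $L$. To first order in $e$, the data are

$$b^2=\frac{r^2(1+ez^4)}f,\qquad\Omega=\frac1{r^2},\qquad V=\frac{2e}9z^6,$$

and the terms $T$ and $cv^2$ are absent. We find $r_c=3+2e$, $b_c^2=27(1+e)$ and $b''/b=(1-2e)/3$ at $r_c$. It follows that $\mathcal D_0=(1+e)/9$ and $I[\sin^2\chi]=-e(1-\gamma_6)/9$. Their sum is

$$\delta_2^{\rm ext}=\frac19\Big[1+\frac{2p\,\gamma_6}{81}\,\frac{\beta Q^2}{M^4}+O(e^2)\Big]. \tag{47}$$

To find the sign, we expand $z$ in powers of $xe^{-\chi}$, which gives

$$\gamma_1=6\sum_{j\ge1}(-1)^{j-1}\frac{j^3x^j}{j^2+4}.$$

The terms decrease in size from $j=2$ onwards. The sixth and seventh partial sums give $0.055<\gamma_1<0.060$, so $-0.046<\gamma_6<-0.041$. In the test field limit, weak nonlinearity therefore reduces the distortion slightly.

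### C. Distortion in Strong Field

Let $r_*\to\infty$ with $Q$ bounded. Then $\zeta\to0$ and $M\to1$.

We begin with a bound on the integral in (43). Since $n^2/f$ decreases, $b/b_c\le r/r_c$ for $r\ge r_c$. From (21), (30) and (39),

$$|V'|\le C\Big(\frac1{r_c^2\,r}+\frac1{r^{3/2}}+\frac{n_c^2}{r^3}\Big).$$

Also $b\ge r$, so (36) gives $\chi\le Cb_c/r$ for $r\ge2b_c$. Therefore

$$\big|I[\sin^2\chi]\big|\le C\Big(\frac{1+\ln b_c}{r_c^2}+\frac1{\sqrt{r_c}}+n_c^2\int_{r_c}^\infty\frac{\sin^2\chi}{r^3}\,dr\Big). \tag{48}$$

**Ordinary rays.** Here $r_c\to3$ and $b_c\to\sqrt{27}$. The bounds on $V'$ and $\chi$ permit dominated convergence in (40). Equations (32) and (45) then give $\delta_2^{\rm ord}\to1/9$.

**Extraordinary rays with $p\le1$.** In this case (12) gives $\mathcal A\le2/n^4$. At the photon sphere $\mathcal A=rf'/f\ge1/r_c$, so $n_c^4\le2r_c$. By (7), $n\to\infty$ uniformly on bounded intervals of $r$. Hence $r_c\to\infty$, and $b_c^2\le Cr_c^{5/2}$.

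Equation (13) gives $b/b''\le Cr_c^3$ at $r_c$. Since $\Omega,v^2\in\mathcal O_2$, the three terms of (42) are $O(r_c^{-1/2})$, $O(r_c^{-3/2})$ and $O(r_c^{-2})$. Together with (48), this proves

$$\boxed{\ |\delta_2^{\rm ext}|\le Cr_c^{-1/2}\to0\qquad(p\le1).\ } \tag{49}$$

**Extraordinary rays with $p>1$.** By (7), $n^2=2p(r_*/r)^{2/p}(1+o(1))$ on bounded intervals, and this relation may be differentiated. Thus $b^2/r_*^{2/p}$ converges smoothly to $2p\,r^{3-2/p}/(r-2)$ on compact subsets of $r>2$. The limit has a nondegenerate minimum, and $b$ has only one critical point. Consequently

$$r_c\to r_\infty=\frac{3p-2}{p-1},\qquad b_c^2\sim2(3p-2)\,r_\infty^2\Big(\frac{r_*}{r_\infty}\Big)^{2/p},\qquad\frac{b''}b\Big|_{r_c}\to\frac{(p-1)(3p-2)}{p^2r_\infty^2}. \tag{50}$$

Next we determine $\Omega$. By (21), every sequence of the functions $r^2y$ has a subsequence that converges locally with all derivatives. By (20), any limit $\Psi$ is regular at $r=2$ and satisfies

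$$-\Big(\frac{f\Psi'}{r^2}\Big)'+\frac{2\Psi}{r^4}=\frac6{r^4},\qquad0\le\Psi\le3r,\qquad f=1-\frac2r .$$

The constant $3$ solves this equation. The operator on the left maps $r^2$ to $4f/r^2\ge0$. The maximum principle therefore gives $|\Psi-3|\le\eta r^2$ for every $\eta>0$, so $\Psi=3$. It follows that

$$y\to\frac3{r^2},\qquad w\to0,\qquad\Omega\to\frac2{r^3}, \tag{51}$$

locally with all derivatives. This limiting profile is the electric counterpart of the magnetic square-root solution in Appendix A of [9]. Inserting (50) and (51) in (42), we obtain

$$\mathcal D_0\sim\frac{4b_c^2}{r_\infty^6}\Big[\frac{9p^2}{(p-1)(3p-2)}-1\Big]. \tag{52}$$

It remains to show that $I[\sin^2\chi]=o(r_*^{2/p})$. The first two terms of (48) are $O(\ln r_*)$. For the last term, fix $r>r_\infty$. The ratio $b(r)/b_c$ tends to a limit greater than one, and $b$ increases beyond $r_c$. Moreover, (7) gives $n^2\ge1+u\ge\max\{1,(r_*/r)^{2/p}\}$ at every radius. With a constant depending on the fixed $r$, we get

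$$\chi(r)\le Cb_c\int_r^\infty\frac{ds}{s^2n(s)^2}\le Cr_*^{1/p}\Big(r_*^{-2/p}\int_2^{r_*}s^{2/p-2}ds+\frac1{r_*}\Big)=O\big(r_*^{-1/p}+r_*^{1/p-1}\ln r_*\big).$$

This tends to zero because $p>1$. By dominated convergence the integral in (48) tends to zero, while $n_c^2=O(r_*^{2/p})$. Thus (52) is the leading term of (43). Restoring the mass, we have proved

$$\boxed{\ \delta_2^{\rm ext}\sim\frac{8(6p^2+5p-2)}{p-1}\Big(\frac{p-1}{3p-2}\Big)^{4+2/p}\Big(\frac{r_*}M\Big)^{2/p}\qquad(p>1).\ } \tag{53}$$

This completes the proof of (3).

For the rational model, $p=2$, the results are collected below. Each entry is the leading term in the spin, in the limit of large $r_*=(\beta Q^2)^{1/4}$.

| Quantity | Ordinary rays | Extraordinary rays |
|---|---|---|
| Photon sphere radius | $3M$ | $4M$ |
| Shadow radius | $3\sqrt3\,M$ | $\sqrt{32Mr_*}$ |
| Displacement $X_0$ | $2a\sin\theta_0$ | $(r_*/M)\,a\sin\theta_0$ |
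| Distortion $\delta$ | $a^2\sin^2\theta_0/(9M^2)$ | $r_*a^2\sin^2\theta_0/(4M^3)$ |

The amplification has a simple origin. For $p>1$ the photon sphere stays at a few times $M$, where frame dragging is undiminished. The angular momentum of a critical photon grows like $b_c$, so the coupling $J\Omega L$ in (34) grows with it. For $p\le1$ the photon sphere instead moves out to a region where frame dragging is weak.

The same growth limits the spins for which the leading term is a useful approximation. For $p=2$, the relative correction $4J^2(n^2-1)y^2$ in (35) is asymptotic to $9a^2r_*/(2M^3)$ at the poles of the horizon. The second-order formulas should therefore be used only when $a^2r_*\ll M^3$.

## V. Conclusion

We constructed rotating charged BHs of the theories (1) through second order in the spin, and derived their shadows from the propagation equations of both polarizations. The results are as follows.

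- For $\zeta\le\zeta_0$ the second-order solution exists, is unique, and obeys bounds independent of $\beta$. This includes every $\beta$ at small charge and every charge at large $\beta$.
- Each polarization has one photon sphere in the static limit. Through order $a^2$ its shadow is the ellipse (41), with the distortion (43).
- In the test field limit, weak nonlinearity lowers the distortion of the extraordinary shadow by the small amount given in (47).
- At large $\beta$ the ordinary distortion coefficient tends to the Kerr value. The extraordinary coefficient tends to zero for $p\le1$ and diverges according to (53) for $p>1$. For $p>1$ in the test field limit, it is therefore not monotonic in $\beta$.

The suggestion of [7] that strong nonlinearity suppresses the flattening caused by spin thus holds, at order $a^2$, for one polarization in the models with $p\le1$. In the rational model studied there, the extraordinary distortion instead exceeds the Kerr value by a factor asymptotic to $\frac94(\beta Q^2)^{1/4}/M$. The regime $a^2r_*\gtrsim M^3$ of that model requires solutions at finite spin and is not settled here.
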